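\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\ $\Box$\medskip}

\title{Counting stable sets in graphs with no \\ induced five-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the stable sets of a graph with no induced
$5$-vertex path can be counted exactly in polynomial time, by size and
with arbitrary vertex weights. The best earlier algorithms known to us
take quasi-polynomial time. A new class-preserving operation reduces the
problem to graphs with no induced matching of two edges, where we show
that an inclusion--exclusion formula has only polynomially many non-zero
terms. A second operation gives the same result for weakly chordal
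graphs.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. We write $P_n$
for the $n$-vertex path and $sK_2$ for the disjoint union of $s$ edges.
A graph \emph{contains} $F$ if one of its induced subgraphs is
isomorphic to $F$, and it is \emph{$F$-free} otherwise. In this paper a
\emph{hole} is an induced cycle of length at least five, and an
\emph{antihole} is an induced subgraph whose complement is a cycle of
length at least five. A graph with no hole and no antihole is
\emph{weakly chordal}.

A \emph{weighted graph} is a graph $G$ in which every vertex $v$ carries
an element $x_v$ of a commutative ring $R$ with identity. Put
\[
Z(G)=\sum_{I}\ \prod_{v\in I}x_v,
\]
where $I$ ranges over the stable sets of $G$, the empty set included.
This is the multivariate independence polynomial, or hard-core partition
function, of $G$. When all weights are $1$, it is the number of stable
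sets. Computing this number is \#P-complete even for bipartite
graphs~\cite{PB}. Our aim is to compute $Z(G)$ in polynomial time when
$G$ is $P_5$-free. The problem arises from three directions.

-- For $P_5$-free graphs, optimization has been settled but counting has
not. Lokshtanov, Vatshelle and Villanger~\cite{LVV} gave a
polynomial-time algorithm for finding a maximum weight stable set, and
this was extended to $P_6$-free graphs in~\cite{GKPP}. These algorithms
may reach one stable set in many ways and need not reach the non-maximal
ones, so they do not count. Groenland et al.~\cite{Groenland} computed
the independence polynomial of $P_t$-free graphs in subexponential time.
The quasi-polynomial algorithms of Gartland and Lokshtanov~\cite{GL} and
of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR} only branch on
vertices and split into components, so they can also be used to count;
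the latter takes time $n^{O(\log^2 n)}$. To our knowledge, no
polynomial bound was known for $P_5$-free graphs.

-- The gap is already present for the subclass of $2K_2$-free graphs.
These have $O(n^2)$ maximal stable sets~\cite{Farber}, which makes
optimization easy and allows approximate counting by the method
of~\cite{KLM}. It does not by itself give an exact count, because
counting the sets that lie inside some member of a given list is
\#P-hard in general.

-- Stable sets can be counted in polynomial time in several classes of
perfect graphs, among them chordal graphs~\cite{OUU}, cocomparability
graphs~\cite{DM} and chordal bipartite graphs~\cite{HM}. The class of
weakly chordal graphs includes the first and third of these, as well as
the perfect $\{P_5,\overline{P_5}\}$-free graphs. Its optimization
problem is polynomial~\cite{SS}, but we know of no earlier polynomial
counting algorithm for it.

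We use the following terminology. For $S\subseteq V(G)$, the set $N(S)$
consists of the vertices outside $S$ with a neighbor in $S$, and
$N[S]=S\cup N(S)$. The subgraph induced by $S$ is $G[S]$, and
$G\setminus S$ is obtained by deleting $S$. We abbreviate $Z(G[S])$ to
$Z(S)$, and we identify a component with its vertex-set. A non-empty set
$S$ is \emph{connected} if $G[S]$ is connected, and \emph{anticonnected}
if the complement of $G[S]$ is connected. A set is \emph{big} if it has
two or more vertices. Two disjoint sets are \emph{complete} to each
other if all edges between them are present, and \emph{anticomplete} if
none is. A vertex outside $S$ is \emph{mixed} on $S$ if it has both a
neighbor and a non-neighbor in $S$. Until Corollary~\ref{cor}, running
times count each addition, subtraction or multiplication in the ring as
one step.

Our starting point is the structure theorem for
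$\{P_5,\overline{P_5}\}$-free graphs of Chudnovsky, Esperet, Lemoine,
Maceli, Maffray and Penev~\cite{CELMMP}. The proof of their Theorem~2.3
opens with the following fact. They work in a smaller class, but this
step uses only the absence of $P_5$.

\begin{theorem}[\cite{CELMMP}]\label{thm:max}
Let $G$ be $P_5$-free. Let $X\subseteq V(G)$ be such that $G[X]$ has at
least two big components, and such that adding any one vertex to $X$
destroys this property. Then every vertex outside $X$ has a neighbor in
each big component of $G[X]$, and is mixed on at most one of them.
\end{theorem}

For completeness, here is the argument. A vertex with no neighbor in
some big component could be added to $X$. A vertex $y$ mixed on two
components is mixed on an edge of each, and these two edges form a $P_5$
with $y$.

In~\cite{CELMMP} this partition leads to a generalization of
substitution, in which a set that is almost homogeneous is replaced by a
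marker vertex. We keep the maximal set and the marker. However, we do
not cut the graph into two overlapping pieces. The set that the marker
replaces stays in the graph, and is made complete to the other big
components.

Section~\ref{sec:base} solves the counting problem for $sK_2$-free
graphs (Theorem~\ref{thm:base}). Section~\ref{sec:lift} introduces the
operation just described, which we call the ``lift''. It preserves
$P_5$-freeness (Theorem~\ref{thm:lift}) and changes $Z$ by an explicit
term. Section~\ref{sec:flat} introduces ``flattening'', which plays the
same role for weakly chordal graphs (Theorem~\ref{thm:flat}). In
Section~\ref{sec:main} we deduce that $Z(G)$ can be computed in
polynomial time in both classes (Theorem~\ref{thm:main} and
Corollary~\ref{cor}).

Some further ideas are borrowed. Lemma~\ref{lem:mobius} is ordinary
M\"obius inversion. Lemma~\ref{lem:dom} is in the spirit of the known
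links between domination and the topology of independence
complexes~\cite{AH,Meshulam}. Rewriting a graph while tracking its
stable sets goes back at least to the struction~\cite{EHW}, and
recursing only on the smaller part is Hopcroft's device~\cite{Hopcroft}.

\section{Graphs with no large induced matching}\label{sec:base}

The bound in the next theorem is due to Farber~\cite{Farber} for $s=2$,
and to Balas and Yu~\cite{BY} and Alekseev~\cite{Alekseev} in general.
The listing algorithm is that of Tsukiyama et al.~\cite{TIAS}.

\begin{theorem}[\cite{Alekseev,BY,Farber,TIAS}]\label{thm:mis}
For fixed $s\ge 2$, an $sK_2$-free graph on $n$ vertices has
$O(n^{2s-2})$ maximal stable sets, and they can be listed in polynomial
time.
\end{theorem}

For a graph $H$, let $\varepsilon(H)=\sum_J(-1)^{|J|}$, where $J$ ranges
over the stable sets of $H$. In particular $\varepsilon(H)=1$ if $H$ has
no vertices. For a stable set $S$ of $G$, define the integer
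\[
c(S)=\varepsilon(G\setminus N[S]).
\]

\begin{lemma}\label{lem:mobius}
In every weighted graph $G$ the following hold, where $S$ ranges over
stable sets:
\begin{itemize}
\item[(i)] $\sum_{S\supseteq I}c(S)=1$ for every stable set $I$;
\item[(ii)] $Z(G)=\sum_S c(S)\prod_{v\in S}(1+x_v)$.
\end{itemize}
\end{lemma}
\begin{proof}
The stable sets of $G\setminus N[S]$ are the sets $K\setminus S$ with
$K\supseteq S$ stable in $G$. So the sum in (i) equals
\[
\sum_{K\supseteq I\ \mathrm{stable}}\ \ \sum_{I\subseteq S\subseteq K}
(-1)^{|K\setminus S|}.
\]
The inner sum is $1$ if $K=I$ and $0$ otherwise, which proves (i). For
(ii), expand the products. By (i), the term $\prod_{v\in I}x_v$ appears
with total coefficient $1$ for each stable set $I$.
\end{proof}

The formula in (ii) may have exponentially many terms. The next lemma
will show that few of them are non-zero.

\begin{lemma}\label{lem:dom}
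Let $H$ be an $sK_2$-free graph with $\varepsilon(H)\neq 0$. Then there
is a set $D\subseteq V(H)$ with $|D|\le 3(s-1)$ such that every vertex
of $H$ has a neighbor in $D$.
\end{lemma}
\begin{proof}
Let $M$ be the vertex-set of an inclusion-wise maximal induced matching
of $H$. Then $|M|\le 2(s-1)$, every vertex of $N[M]$ has a neighbor in
$M$, and the set $U=V(H)\setminus N[M]$ is stable. Group the stable sets
of $H$ according to their part $J$ outside $U$. This gives
\[
\varepsilon(H)=\sum_{J\subseteq N[M]\ \mathrm{stable}}(-1)^{|J|}
\sum_{K\subseteq U\setminus N(J)}(-1)^{|K|}.
\]
The inner sum vanishes unless $U\subseteq N(J)$. Since
$\varepsilon(H)\ne0$, some stable set $J\subseteq N[M]$ satisfies
$U\subseteq N(J)$. Choose such a set $J$ minimal. Every $v\in J$ then
has a neighbor $u_v\in U$ with no other neighbor in $J$. As $J$ and $U$
are stable, the edges $vu_v$ form an induced matching, so $|J|\le s-1$.
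Take $D=M\cup J$.
\end{proof}

\begin{theorem}\label{thm:base}
For fixed $s\ge2$, the value $Z(G)$ of a weighted $sK_2$-free graph $G$
can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $n=|V(G)|$. Let $\mathcal F$ be the family of all sets that are
maximal stable sets of $G\setminus N[D]$ for some $D\subseteq V(G)$ with
$|D|\le 3(s-1)$. By Theorem~\ref{thm:mis}, $\mathcal F$ has polynomial
size and can be listed in polynomial time. We claim that:
\begin{equation}\label{eq:support}
\mbox{Every stable set $S$ with $c(S)\neq0$ belongs to $\mathcal F$.}
\end{equation}
Apply Lemma~\ref{lem:dom} to $H=G\setminus N[S]$, and let $D$ be the
resulting set. Since $D\subseteq V(H)$, the set $S$ is disjoint from
$N[D]$. Since $V(H)\subseteq N[D]$, every vertex outside $N[D]\cup S$
has a neighbor in $S$. Hence $S$ is a maximal stable set of
$G\setminus N[D]$, and (\ref{eq:support}) follows.

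By (\ref{eq:support}) and Lemma~\ref{lem:mobius}(i), every
$S\in\mathcal F$ satisfies
\[
c(S)=1-\sum_{S'\in\mathcal F,\ S'\supsetneq S}c(S').
\]
So we can compute $c$ on $\mathcal F$, taking the sets in order of
decreasing size. We then evaluate the formula of
Lemma~\ref{lem:mobius}(ii), with $S$ restricted to $\mathcal F$. By
definition $|c(S)|\le 2^n$, so these integers have $O(n)$ bits, and
multiplying a ring element by one of them takes $O(n)$ additions and
subtractions.
\end{proof}

\section{The lift}\label{sec:lift}

A \emph{lifting partition} of a graph $G$ is a partition $(A,C,T,Y)$ of
$V(G)$ such that:
\begin{itemize}
\item $A$, $C$ and $T$ are pairwise anticomplete;
\item $A$ is connected, $2\le|A|\le|C|$, and every vertex of $C$ has a
neighbor in $C$;
\item $T$ is stable;
\item every vertex of $Y$ has a neighbor in $A$ and a neighbor in $C$,
and is complete to at least one of $A$ and $C$.
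\end{itemize}
We allow $T$ and $Y$ to be empty.

\begin{lemma}\label{lem:partition}
Every $P_5$-free graph that contains $2K_2$ has a lifting partition, and
one can be found in polynomial time.
\end{lemma}
\begin{proof}
Start with the vertex-set $X$ of an induced $2K_2$. Add vertices one at
a time, keeping at least two big components in $G[X]$, until no vertex
can be added. Let $A$ be a big component of $G[X]$ with fewest vertices,
let $C$ be the union of the other big components, and put
$T=X\setminus(A\cup C)$ and $Y=V(G)\setminus X$. The first three
conditions are clear, and the fourth follows from Theorem~\ref{thm:max}.
\end{proof}

Let $(A,C,T,Y)$ be a lifting partition of a weighted graph $G$. The
\emph{lift} of $G$ along this partition is the weighted graph $G'$
obtained as follows:
\begin{itemize}
\item add all edges between $A$ and $C$;
\item add a new vertex $a^*$, complete to $A\cup Y$ and anticomplete to
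$C\cup T$;
\item give $a^*$ the weight $Z(A)-1$, and keep all other weights.
\end{itemize}
The marker $a^*$ represents $A$ in the stable sets that avoid $Y$. The
original vertices of $A$ are kept for the stable sets that meet $Y$. In
the rest of this section, $G'$ denotes this lift, and $Z(A)$, $Z(C)$ and
$Z(T)$ are taken in $G$.

\begin{lemma}\label{lem:liftZ}
$Z(G)=Z(G')-(Z(A)-1)\prod_{t\in T}(1+x_t)$.
\end{lemma}
\begin{proof}
The stable sets of $G'$ that contain $a^*$ contribute
$(Z(A)-1)Z(C)Z(T)$ to $Z(G')$. The other stable sets of $G'$ are exactly
the stable sets of $G$ that do not meet both $A$ and $C$. A stable set
of $G$ that meets both $A$ and $C$ avoids $Y$, because every vertex of
$Y$ is complete to $A$ or to $C$. So these sets contribute
$(Z(A)-1)(Z(C)-1)Z(T)$ to $Z(G)$. Subtracting, we obtain
$Z(G')-Z(G)=(Z(A)-1)Z(T)$. Finally, $Z(T)=\prod_{t\in T}(1+x_t)$ since
$T$ is stable.
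\end{proof}

Call an edge of $G'$ \emph{new} if it joins $A$ to $C\cup\{a^*\}$. The
next two proofs rest on the following observation.
\begin{equation}\label{eq:new}
\parbox{0.84\linewidth}{If $ac$ is a new edge, then every vertex of $G'$
outside $T$ is adjacent to $a$ or to $c$. Consequently, no new edge lies
in an induced $2K_2$ of $G'$.}
\end{equation}
Indeed, $A$ is complete to $C\cup\{a^*\}$ in $G'$, and every vertex of
$Y$ is adjacent to $a^*$ and complete to $A$ or to $C$. The second
assertion follows because $T$ is stable in $G'$.

\begin{theorem}\label{thm:lift}
If $G$ is $P_5$-free, then so is its lift $G'$.
\end{theorem}
\begin{proof}
Suppose that $P$ is an induced five-vertex path of $G'$.

Assume first that $P$ avoids $A$. Then $P$ contains $a^*$, for otherwise
it is an induced path of $G$. The neighbors of $a^*$ on $P$ lie in $Y$.
The remaining vertices of $P$ lie in $C\cup T$, and so they are
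anticomplete to $A$ in $G$. If $a^*$ has just one neighbor $y$ on $P$,
replace $a^*$ by a neighbor of $y$ in $A$. If it has two neighbors
$y,y'$ on $P$, replace it by the interior of a shortest path of $G$ from
$y$ to $y'$ through $A$. Either way we obtain an induced path of $G$ on
at least five vertices, a contradiction.

So $P$ meets $A$. It also meets $C\cup\{a^*\}$, since $G$ and $G'$
induce the same graph on $A\cup T\cup Y$. Hence $P$ has a new edge. The
first and last edges of $P$ form an induced $2K_2$, so by (\ref{eq:new})
neither is new. We may therefore write
$P=p_1$-$p_2$-$p_3$-$p_4$-$p_5$ with $p_2p_3$ new. By (\ref{eq:new}) we
have $p_5\in T$, and therefore $p_4\in Y$. As $p_4$ is not adjacent to
$p_2$, we have $p_2\neq a^*$.

Let $\{U,W\}=\{A,C\}$, with $p_2\in U$. The vertex $p_4$ is not complete
to $U$, so it is complete to $W$; it is also adjacent to $a^*$. Hence
$p_1\notin W\cup\{a^*\}$. Next, $p_3$ is complete to $U$ in $G'$, so
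$p_1\notin U$. Also $p_1\notin T$, since $p_1$ is adjacent to $p_2$.
Thus $p_1\in Y$, and so $p_1$ has a neighbor $w\in W$. In $G$, the
vertex $w$ is adjacent to $p_1$ and $p_4$, and non-adjacent to $p_2$ and
$p_5$. It follows that $p_2$-$p_1$-$w$-$p_4$-$p_5$ is an induced path of
$G$, a contradiction.
\end{proof}

Lemma~\ref{lem:liftZ} replaces $G$ by the two graphs $G[A]$ and $G'$,
and $G'$ has more vertices than $G$. We need another measure of
progress. A pair of non-adjacent vertices is \emph{loose} if some
induced $2K_2$ contains both of them. Let $\Phi(G)$ be the number of
loose pairs of $G$.

\begin{lemma}\label{lem:potential}
$\Phi(G[A])+\Phi(G')+1\le\Phi(G)$.
\end{lemma}
\begin{proof}
We first show that:
\begin{equation}\label{eq:loose}
\parbox{0.84\linewidth}{Every loose pair of $G'$ is either a loose pair
of $G$, or of the form $\{a^*,c\}$ with $c\in C$.}
\end{equation}
Let $F$ be an induced $2K_2$ of $G'$. By (\ref{eq:new}), $F$ has no new
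edge. So if $F$ does not contain $a^*$, then it is an induced $2K_2$ of
$G$. If $F$ contains $a^*$, then its edges are $a^*y$ and $cc'$, where
$y\in Y$ and $c,c'\in C\cup T$. Since $c$ and $c'$ are adjacent, both
lie in $C$. Let $a$ be a neighbor of $y$ in $A$. The edges $ay$ and
$cc'$ form an induced $2K_2$ of $G$, so $\{y,c\}$ and $\{y,c'\}$ are
loose in $G$. This proves (\ref{eq:loose}).

Every vertex of $A$ has a neighbor in $A$, and likewise for $C$. So all
$|A||C|$ pairs with one vertex in each set are loose in $G$. These pairs
are adjacent in $G'$. Together with (\ref{eq:loose}), this yields
\[
\Phi(G')\le\Phi(G)-(|A|-1)|C|.
\]
On the other hand, since $2\le|A|\le|C|$,
\[
\Phi(G[A])\le\tfrac12(|A|-1)|A|\le\tfrac12(|A|-1)|C|\le(|A|-1)|C|-1.
\]
Adding the two inequalities proves the lemma.
\end{proof}

\section{Flattening}\label{sec:flat}

In a weakly chordal graph, a vertex can be mixed on two anticomplete
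connected sets, so Theorem~\ref{thm:max} is not available. We again
introduce a marker for a connected set. This time we choose the set to
be small, and we delete edges instead of adding them.

A \emph{side} of $G$ is a big component $A$ of $G\setminus N[Q]$, for
some big connected set $Q$. The component $B$ of $G\setminus N[A]$ that
includes $Q$ is called a \emph{partner} of $A$. We have
$N(B)\subseteq N(A)\subseteq N(Q)$, and $N(A)$ is disjoint from $B$, so
$N(A)=N(B)$. In particular, $A$ is a component of $G\setminus N[B]$. A
graph has a side if and only if it contains $2K_2$. A side $A$ is
\emph{tight} if:
\begin{itemize}
\item $A\setminus N(y)$ is stable for every $y\in N(A)$, and
\item $G[A]$ is $2K_2$-free.
\end{itemize}

\begin{lemma}\label{lem:tight}
Every graph that contains $2K_2$ has a tight side, and one can be found
in polynomial time.
\end{lemma}
\begin{proof}
It suffices to find a smaller side whenever a side $A$, with partner
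$B$, is not tight. Suppose that $A\setminus N(y)$ has a big component
for some $y\in N(A)$. This component is a proper subset of $A$. It is
also a component of $G\setminus N[B\cup\{y\}]$, and $B\cup\{y\}$ is
connected. So it is a smaller side.

Otherwise the first condition holds, and $G[A]$ contains a $2K_2$, with
edges $e$ and $f$. By the first condition, every vertex of $N(A)$ is
adjacent to an end of $f$. Hence the component of $G\setminus N[f]$ that
contains $e$ lies in $A\setminus f$, and it is a smaller side.
\end{proof}

We need two known facts. A \emph{minimal separator} of $G$ is a set $Y$
such that at least two components of $G\setminus Y$ have neighborhood
exactly $Y$.

\begin{theorem}[Hayward~\cite{Hayward}]\label{thm:hayward}
Let $W$ be an inclusion-wise minimal cutset of a weakly chordal graph
$H$. If $W$ is anticonnected, then every component of $H\setminus W$ has
a vertex complete to $W$.
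\end{theorem}

\begin{theorem}[see \cite{BT}]\label{thm:seps}
A weakly chordal graph on $n$ vertices has $O(n^2)$ minimal separators.
\end{theorem}

A side $A$ is a component of $G\setminus N(A)$, and $N(A)$ is a
(possibly empty) minimal separator. So an $n$-vertex weakly chordal
graph has $O(n^3)$ sides.

For the rest of this section, let $G$ be a weighted weakly chordal
graph, let $A$ be a tight side of $G$ with partner $B$, and let
$Y=N(A)=N(B)$.

\begin{lemma}\label{lem:through}
The following hold in $G$:
\begin{itemize}
\item[(i)] an induced path with both ends in $Y$ and interior in $A$ has
at most one interior vertex;
\item[(ii)] for every anticonnected set $W\subseteq Y$, each of $A$ and
$B$ has a vertex complete to $W$.
\end{itemize}
\end{lemma}
\begin{proof}
A path violating (i) forms a hole with a shortest path that joins its
ends through $B$. For (ii), note that $W$ is an inclusion-wise minimal
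cutset of $G[A\cup B\cup W]$, and apply Theorem~\ref{thm:hayward}.
\end{proof}

Assume that $1+x_a$ is invertible for every $a\in A$. The
\emph{flattening} of $G$ at $A$ is the weighted graph $G'$ obtained as
follows:
\begin{itemize}
\item delete all edges with both ends in $A$;
\item add a new vertex $a^*$ whose neighborhood is $Y$;
\item give $a^*$ the weight $Z(A)\prod_{a\in A}(1+x_a)^{-1}-1$, where
$Z(A)$ is taken in $G$, and keep all other weights.
\end{itemize}
Put $A^*=A\cup\{a^*\}$. In $G'$ this set is stable, and all its
neighbors lie in $Y$.

\begin{lemma}\label{lem:flatZ}
$Z(G')=Z(G)$.
\end{lemma}
\begin{proof}
Fix a stable set $J$ of $G\setminus A$. We compare the total weight of
the sets that extend $J$ inside $A$ in $G$ with that of the sets that
extend $J$ inside $A^*$ in $G'$. If $J$ avoids $Y$, the totals are
$Z(A)$ and $(1+x_{a^*})\prod_{a\in A}(1+x_a)$, and these are equal. If
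$J$ meets $Y$, then $a^*$ cannot be added, and $A\setminus N(J)$ is
stable in $G$ because $A$ is tight. So both totals equal
$\prod_{a\in A\setminus N(J)}(1+x_a)$.
\end{proof}

\begin{theorem}\label{thm:flat}
The flattening $G'$ is weakly chordal.
\end{theorem}
\begin{proof}
Suppose that $F$ is a hole or an antihole of $G'$. In $F$, the
neighborhood of each vertex is anticonnected, and no two non-adjacent
vertices have nested neighborhoods.

Assume first that $F$ contains $a^*$. In $G'$, the neighborhood of any
vertex of $A$ is included in that of $a^*$, so $F$ avoids $A$. By
Lemma~\ref{lem:through}(ii), some $a\in A$ is complete to the neighbors
of $a^*$ in $F$. The other vertices of $F$ lie outside $A\cup Y$, so
they are not adjacent to $a$. Replacing $a^*$ by $a$ gives a copy of $F$
in $G$, a contradiction.

So $F$ does not contain $a^*$. Since $F$ is not an induced subgraph of
$G$, it has two vertices $a,a'\in A$ that are adjacent in $G$. They are
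non-adjacent in $F$.

Suppose that $F$ is a hole $v_0$-$\cdots$-$v_{k-1}$-$v_0$ with $k\ge6$.
We may assume that $a=v_0$ and $a'=v_j$, with $2\le j\le k/2$. Let
$y=v_{k-1}$, and let $y'=v_3$ if $j=2$ and $y'=v_{j-1}$ otherwise. The
edges $ya$ and $a'y'$ form an induced $2K_2$ of $F$, and $y,y'\in Y$.
Hence $y$-$a$-$a'$-$y'$ is an induced path of $G$, contrary to
Lemma~\ref{lem:through}(i).

Therefore $F$ is an antihole (a hole of length five is also an
antihole). The vertices $a$ and $a'$ are consecutive on the cycle
$\overline F$. The set $W=V(F)\setminus\{a,a'\}$ is anticonnected, and
each of its vertices is adjacent in $F$ to $a$ or $a'$. So
$W\subseteq Y$, and by Lemma~\ref{lem:through}(ii) some $b\in B$ is
complete to $W$. The complement of $G[W\cup\{a,a',b\}]$ is obtained from
$\overline F$ by subdividing the edge $aa'$ with $b$. Thus $G$ has an
antihole, a contradiction.
\end{proof}

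\begin{lemma}\label{lem:sides}
The flattening $G'$ has fewer sides than $G$.
\end{lemma}
\begin{proof}
For $S\subseteq V(G')$, let $S^-=(S\setminus\{a^*\})\cup A$ if
$a^*\in S$, and $S^-=S$ otherwise. For $S\subseteq V(G)$, let
$S^+=S\cup\{a^*\}$ if $A\subseteq S$, and $S^+=S$ otherwise. If $S$ is
big and connected in $G'$, then $S^-$ is big and connected in $G$, and
in $G'$ every vertex of $S\cap A^*$ has a neighbor in $S\cap Y$.

Let $D$ be a side of $G'$, with partner $Q$. We claim that:
\begin{equation}\label{eq:anti}
\mbox{$D^-$ and $Q^-$ are disjoint and anticomplete in $G$.}
\end{equation}
If $a^*\in D$, then $Q$ avoids $Y$, and hence also $A^*$. So $Q$ is
anticomplete to $A$ in $G$, and the claim follows. The case $a^*\in Q$
is symmetric. In the remaining case $D^-=D$ and $Q^-=Q$, and an edge of
$G$ between them must be a deleted edge $aa'$, with $a\in D\cap A$ and
$a'\in Q\cap A$. Take a neighbor $y\in D\cap Y$ of $a$ and a neighbor
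$y'\in Q\cap Y$ of $a'$. Then $y$-$a$-$a'$-$y'$ is an induced path of
$G$, contrary to Lemma~\ref{lem:through}(i). This proves
(\ref{eq:anti}).

Let $E$ be the component of $G\setminus N_G[Q^-]$ that includes $D^-$.
Then $E$ is a side of $G$, and $D\subseteq E^+$. Next we show that:
\begin{equation}\label{eq:avoid}
\mbox{$E^+$ is disjoint from $N_{G'}(D)$.}
\end{equation}
Let $z\in N_{G'}(D)=N_{G'}(Q)$. If $z\ne a^*$, then $z\in N_G[Q^-]$, so
$z\notin E^+$. If $z=a^*$, then $Q$ meets $Y$, so $N_G[Q^-]$ meets $A$.
Hence $A\not\subseteq E$, and again $z\notin E^+$. This proves
(\ref{eq:avoid}). Finally we show that:
\begin{equation}\label{eq:rest}
E\subseteq D\cup A.
\end{equation}
Suppose not. Since $D$ is big and connected in $G'$, the set
$D\setminus A^*$ is non-empty. Take a shortest path of $G[E]$ from a
vertex $y\in D\setminus A^*$ to a vertex $y'\in E\setminus(D\cup A)$.
This path is induced, and its interior lies in $A$. By (\ref{eq:avoid}),
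$y$ and $y'$ are non-adjacent. So $y,y'\in Y$, and by
Lemma~\ref{lem:through}(i) the path has exactly one interior vertex $a$.
Both of its edges are present in $G'$. It follows that $a$ or $y'$ lies
in $N_{G'}(D)$, contrary to (\ref{eq:avoid}). This proves
(\ref{eq:rest}).

By (\ref{eq:avoid}), $D$ is a component of $G'[E^+]$. By
(\ref{eq:rest}), the rest of $E^+$ lies in the stable set $A^*$. So $D$
is the only big component of $G'[E^+]$, and in particular $E$ determines
$D$. Moreover $E\neq A$, because $G'[A^+]$ has no edge. Hence
$D\mapsto E$ is an injection from the sides of $G'$ to the sides of $G$
other than $A$.
\end{proof}

\section{The main theorem}\label{sec:main}

We now combine the two operations with Theorem~\ref{thm:base}. For
$k\ge0$, let $Z_k(G)$ be the sum of $\prod_{v\in I}x_v$ over the stable
sets $I$ of size $k$.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph that is $P_5$-free or weakly chordal,
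with weights in a commutative ring $R$. Then $Z_0(G),\ldots,Z_n(G)$, and
hence $Z(G)$, can be computed in time polynomial in $n$, using only
additions, subtractions and multiplications in $R$.
\end{theorem}
\begin{proof}
We work in the ring $R'=R[\lambda]/(\lambda^{n+1})$ and replace each
weight $x_v$ by $\lambda x_v$. The value of $Z$ then becomes
$\sum_k Z_k(G)\lambda^k$, so it suffices to compute this one element.
Each operation in $R'$ takes $O(n^2)$ operations in $R$.

Suppose that $G$ is $P_5$-free. If it is $2K_2$-free, apply
Theorem~\ref{thm:base}. Otherwise, find a lifting partition
$(A,C,T,Y)$ by Lemma~\ref{lem:partition} and compute $Z(A)$ recursively.
Then build the lift $G'$, compute $Z(G')$ recursively, and recover
$Z(G)$ from Lemma~\ref{lem:liftZ}. Both recursive calls are made on
$P_5$-free graphs, by Theorem~\ref{thm:lift}.

By Lemma~\ref{lem:potential} and induction on $\Phi(G)$, the recursion
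terminates and performs at most $\Phi(G)\le\binom n2$ lifts in total. So
it applies Theorem~\ref{thm:base} at most $\binom n2+1$ times. Each lift
creates one vertex, so every graph that occurs has at most
$n+\binom n2\le n^2$ vertices. The total time is therefore polynomial.

Now suppose that $G$ is weakly chordal. We maintain a weakly chordal
graph with the same value of $Z$, all of whose weights lie in the ideal
$\lambda R'$. While this graph contains $2K_2$, we find a tight side $A$
by Lemma~\ref{lem:tight}, compute $Z(A)$ by Theorem~\ref{thm:base}, and
flatten at $A$. The required inverses exist and need no division, since
$(1+u)^{-1}=\sum_{i=0}^n(-u)^i$ for $u\in\lambda R'$. The new weight
lies in $\lambda R'$, because $Z(A)$ and all the elements $1+x_a$ are
congruent to $1$ modulo $\lambda$. By Lemma~\ref{lem:flatZ} and
Theorem~\ref{thm:flat}, the invariant is preserved.

The original graph has $O(n^3)$ sides, so by Lemma~\ref{lem:sides} there
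are $O(n^3)$ flattenings. Each of them creates one vertex. We end with a
$2K_2$-free graph on $O(n^3)$ vertices, and one more application of
Theorem~\ref{thm:base} completes the computation.
\end{proof}

The theorem also gives polynomial time in the usual bit model.

\begin{corollary}\label{cor}
The number of stable sets of each size in a $P_5$-free or weakly chordal
graph can be computed in polynomial time. More generally, all the values
$Z_k(G)$ can be computed in time polynomial in the length of the input
when the weights are rational numbers written in binary.
\end{corollary}
\begin{proof}
Multiplying all weights by a common denominator $q$ multiplies $Z_k(G)$
by $q^k$, so we may assume that the weights are integers. Then
$|Z_k(G)|\le M$, where $M=\prod_v(1+|x_v|)$ has polynomially many bits.
Apply Theorem~\ref{thm:main} with $R=\mathbb Z/(2M+1)\mathbb Z$. The
residues obtained determine the values $Z_k(G)$.
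\end{proof}

The lift also gives a short new proof of the theorem of Lokshtanov,
Vatshelle and Villanger~\cite{LVV}. For non-negative weights, give $a^*$
the maximum weight of a stable subset of $A$. The maximum weight of a
stable set is then the same in $G$ and in its lift, and the recursion
ends in $2K_2$-free graphs, where Theorem~\ref{thm:mis} applies.

We have made no attempt to optimize the exponents. Our arguments do not
cover $P_6$-free graphs, or hole-free graphs that contain antiholes, and
we do not know whether stable sets can be counted in polynomial time in
these classes.

\end{document}
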